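# Separation of the dynamical and condensation transitions in the random feedback vertex set problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The feedback vertex set problem can be encoded in a spin glass model with local edge constraints. By solving its cavity equations numerically, Qin, Zeng and Zhou found two distinct transitions on regular random graphs of degree $K\ge64$. They found only one on Erdős–Rényi graphs up to mean degree $c=512$, and left open whether a second appears at larger $c$. We prove that it does. For all large $c$ the Gibbs measure on the Erdős–Rényi graph condenses at inverse temperature $\beta_c=\ln c+1+o(1)$. It is shattered into exponentially many clusters from $\beta=(3+o(1))\ln\ln c$ up to within $o(1)$ of this point, and we compute the number of clusters. For regular graphs we analyze the cavity equations rigorously at large degree and obtain $\beta_d=(3+o(1))\ln\ln K$ and $\beta_c=\ln K+1+o(1)$. The coefficient $3$ differs from the value $2$ known for independent sets.

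## I. Introduction

A set of vertices is a feedback vertex set (FVS) if deleting it turns the graph into a forest. Zhou [1] replaced this global requirement by local constraints, letting every undeleted vertex point to at most one parent. Qin, Zeng and Zhou [2] studied the resulting model with the first-step replica-symmetry-breaking (1RSB) theory. They located the dynamical transition $\beta_d$ and the condensation transition $\beta_c$ by population dynamics, on regular random (RR) graphs of degree $K$ and on Erdős–Rényi (ER) graphs of mean degree $c$. They found $\beta_d<\beta_c$ for $K\ge64$, but $\beta_d=\beta_c$ for every $c$ they examined, and proposed a large-degree analysis to decide the ER case.

The large-degree results we know for this problem concern the ground state. The largest induced forest has density about $2\ln c/c$ (see [3]), and the cavity method refines this to $(2\ln c+2)/c$ [4,5]. More is known about independent sets. Their reconstruction threshold on the regular tree is at fugacity $(\ln K)^{2+o(1)}$ [6,7]. In ER graphs, independent sets of density between $(1+\epsilon)\ln c/c$ and $(2-\epsilon)\ln c/c$ shatter [8]. These results do not transfer to the FVS model, where deleting one vertex can split a large tree and change the weight by a large factor.

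After recalling the model in Sec. II, we prove in Sec. III that the RR cavity equations of [2] give
$$\beta_d=3\ln\ln K+O(\ln\ln\ln K),\qquad \beta_c=\ln K+1+O\big((\ln K)^{-1/2}\big).$$
In Sec. IV we work directly with the Gibbs measure on ER graphs, with no cavity assumption, and prove
$$\beta_d\le3\ln\ln c+O\big(\sqrt{\ln\ln c}\,\big),\qquad \beta_c=\ln c+1+O\big((\ln\ln c)^3/\ln c\big).$$
The two ER transitions are therefore distinct at all large $c$, and their separation diverges.

Several tools are borrowed. We use the link between the 1RSB equation and tree reconstruction [9], and we prove non-reconstruction in stages as in [7,10]. On ER graphs we combine a second moment with concentration as in [11], transfer estimates from a planted model as in [8,12], and build clusters from a free energy barrier as in [13]. The new ingredients are the estimates specific to forests in Secs. III B, III C and IV C.

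Throughout, $K$ and $c$ exceed a sufficiently large absolute constant. The constants $C$ and those implied by $O(\cdot)$ and $\lesssim$ are absolute.

## II. Model and replica-symmetric theory

### A. Legal configurations and the partition function

Let $G$ be a simple graph on $N$ vertices. A legal configuration is a pair $(S,f)$, where $S$ is the set of occupied vertices. The map $f:S\to S\cup\{*\}$ gives each occupied vertex a parent, or declares it a root by the value $*$. The pairs $\{v,f(v)\}$ with $f(v)\ne*$ must list every edge of the induced subgraph $G[S]$ exactly once.

The number $w(S)$ of such maps is a product over the components of $G[S]$. A tree contributes its number of vertices, a component with one cycle contributes $2$, and any other component contributes $0$. With $\lambda=e^\beta$, the partition function and Gibbs measure are
$$Z=\sum_S\lambda^{|S|}w(S),\qquad \mu(S,f)=\lambda^{|S|}/Z .$$
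This $Z$ is $e^{\beta N}$ times the partition function of [2].

### B. The belief-propagation equation

A message $q=(q^0,q^*,q^X)$ lists the cavity probabilities of being empty, a root, or an occupied non-root. Put
$$a=q^0+q^*,\quad b=q^*+q^X,\quad s=q^X/a,\quad u=q^*/a,\quad t=s+u=b/a .$$
Then $a=1/(1+s)$ and $u\le1$. Belief propagation maps inputs $q_1,\dots,q_d$ to the output $(1,R,RT)/z$, where
$$R=\lambda\prod_k a_k,\qquad T=\sum_k t_k,\qquad z=1+R+RT. \tag{1}$$
Both $R$ and $RT$ are affine in each input. The output has $u=R/(1+R)$, $s=Tu$ and $t=(1+T)u$.

For RR graphs $d=K-1$. Bars denote values at the replica-symmetric fixed point $\bar q$. With $x=\bar T$ and $r=x/(1+x)$, Eq. (1) gives $\bar u=r/d$, $\bar s=rx/d$ and
$$\beta=\ln\frac{r}{d-r}+d\ln\Big(1+\frac{rx}{d}\Big).$$
The right side increases with $x$. For $0\le\beta\le2\ln K$ its expansion gives
$$x=\beta+\ln K+1+O(1/\ln^2K). \tag{2}$$

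## III. The two transitions on regular random graphs

### A. The 1RSB equation at Parisi parameter one

Let $Q$ be a law on messages with mean $\bar q$, and let $\mathbb E$ average over independent inputs drawn from $Q$. Define $\mathcal TQ$ as the law of the output when the inputs are reweighted by $z/\bar z$. It again has mean $\bar q$. The computation in [2] iterates $\mathcal T$ from the law $Q_0$ that puts mass $\bar q^i$ on the unit vector $e_i$.

As in [9], $Q_j=\mathcal T^jQ_0$ is the law of the posterior of the top state of a $d$-ary tree, given the states at depth $j$. Starting from another $Q$ amounts to observing those states through a noisy channel. By reverse martingale convergence and continuity of $\mathcal T$, the laws $Q_j$ converge to a fixed point $Q_\infty$. By Jensen's inequality,
$$\int\varphi\,dQ_j\le\int\varphi\,d(\mathcal T^jQ)\quad\text{for concave }\varphi. \tag{3}$$

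The point $\beta_d$ is the infimum of the $\beta\ge0$ for which $Q_\infty\ne\delta_{\bar q}$. The point $\beta_c$ is where the complexity
$$\Sigma=\frac K2\,\mathbb E\Big[\frac{z_e}{\bar z_e}\ln\frac{z_e}{\bar z_e}\Big]-\mathbb E\Big[\frac{z_v}{\bar z_v}\ln\frac{z_v}{\bar z_v}\Big] \tag{4}$$
changes sign. Here the inputs come from $Q_\infty$, $z_v$ is the $z$ of Eq. (1) with $K$ inputs, and $z_e=aa'(1+s+s'+uu')$ for two inputs $q,q'$.

**Theorem 1.** *Let $\beta_\pm=3\ln\ln K\pm8\ln\ln\ln K$.*

*(a) If $0\le\beta\le\beta_-$, then $\delta_{\bar q}$ is the only fixed point of $\mathcal T$ with mean $\bar q$.*

*(b) If $\beta_+\le\beta\le2\ln K$, then $Q_\infty\ne\delta_{\bar q}$ and*
$$\Sigma=\frac{(\ln K+1)^2-\beta^2}{2K}+O\Big(\frac{\sqrt{\ln K}}K\Big). \tag{5}$$

Thus $\beta_-\le\beta_d\le\beta_+$. In the range (b), $\Sigma$ passes from positive to negative within $O((\ln K)^{-1/2})$ of $\ln K+1$.

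Every output has $q^0\ge1/(1+\lambda K)$. So under any fixed point $a$ and $u$ are bounded away from zero, and $\mathcal T$ preserves this property. For such a law $Q$ define the measure $\Lambda(dq)=(d/\bar a)\,a\,Q(dq)$. It has total mass $d$, and
$$\int t\,d\Lambda=x,\qquad\int u\,d\Lambda=r,\qquad\int s\,d\Lambda=rx .$$
Let $\hat{\mathbb E}$ average over independent inputs drawn from $\Lambda/d$, so that $\mathbb E[Rg]=\bar R\,\hat{\mathbb E}g$. The output satisfies $za=1+R=R/u$. Hence the measure $\Lambda'$ belonging to $\mathcal TQ$ obeys
$$\int g\,d\Lambda'=r\,\hat{\mathbb E}\,[g/u], \tag{6}$$
where $g$ and $u$ on the right are evaluated at the output.

### B. The trivial fixed point

We prove Theorem 1(a). By Eq. (2), $\lambda\le x^3/\ln^7x$. Let $Q$ be a fixed point, and put
$$\tau=x^{3/2}/\ln^3x,\qquad D=\int\frac s{1+s}\,d\Lambda .$$
Both $\lambda/\tau^2$ and $x/\tau$ tend to zero as $K\to\infty$.

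*Step 1: a quarter of the mean of $t$ comes from $t\le\tau$.* Independence and Eq. (6) give
$$\hat{\mathbb E}T^2\le x^2+\int t^2d\Lambda\le x^2+\hat{\mathbb E}[T^2u]+1+2x .$$
Therefore $\hat{\mathbb E}[T^2/(1+R)]\le(1+x)^2$.

If exactly two inputs have $t>\tau$, say the first two, then $T^2\ge4t_1t_2$. Also $R\le\lambda/\tau^2$, because $1+s\ge t$. Since $\Lambda(t>\tau)\le x/\tau$, these events alone show
$$(2-o(1))\Big(\int_{t>\tau}t\,d\Lambda\Big)^2\le(1+x)^2 .$$
Hence $\int_{t\le\tau}t\,d\Lambda\ge x/4$.

*Step 2: $D>10\ln x$.* Suppose not, and let $J=\{1\le s\le\tau\}$. Then $\Lambda(J)\le2D\le20\ln x$, and
$$\int_Js\,d\Lambda\ge x/4-1-2D\ge x/5 .$$
By Eq. (6),
$$D=r\,\hat{\mathbb E}\frac T{1+Tu}\ge\frac r2\,\hat{\mathbb E}\min(T,1/R).$$
Mark each input that lies in $J$ independently with probability $1/(20\ln x)$. Each input is then marked with probability at most $1/d$. If exactly three are marked, say the first three, both $T$ and $1/R$ are at least $s_1s_2s_3/\tau^2$. It follows that
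$$D\ge\frac r{2e\tau^2}\binom d3\Big(\frac x{100\,d\ln x}\Big)^3\gtrsim\ln^3x ,$$
a contradiction.

*Step 3: the messages have small variance.* Put $V=\int s^2d\Lambda$, so that $rx-D\le V$. An input drawn from $\Lambda/d$ has mean $a$ equal to $1-D/d$, and $ta=b\le1$. Using Eq. (6) and expanding $T^2$,
$$V\le\hat{\mathbb E}[T^2R]\le\lambda(x+x^2)(1-D/d)^{d-2}\le4\lambda x^2e^{-D}.$$
Step 2 now gives $V\le1$, so $D\ge x-2$. Substituting this back and using Eq. (2) gives $V=O(x^2/K)$. Therefore $\mathrm{Var}_Q\,a\le V/d=O(x^2/K^2)$, and $(\mathbb Ea^2)^j\le2\bar a^{2j}$ for $j\le d$.

*Step 4: contraction.* Let $v=\mathrm{Var}_Q\,a+\mathrm{Var}_Q\,b$. Since $Q$ is a fixed point and $z\ge1$,
$$\mathrm{Var}_Q\,a=\mathbb E\frac{(1+R-\bar az)^2}{z\bar z}\le2\,\mathrm{Var}\,R+2\,\mathrm{Var}(RT).$$
The same bound holds for $b$. As functions of input $k$, we have $R=a_kU$ and $RT=b_kU+a_kU'$, where $U=\lambda\prod_{l\ne k}a_l$ and $U'=U\sum_{l\ne k}t_l$. Step 3, together with $\lambda\bar a^d\lesssim1/K$ and $d\,\mathbb Eb\le x$, gives $\mathbb E(U^2+U'^2)=O(x^2/K^2)$. The Efron–Stein inequality then yields $v\le O(x^2/K)\,v$. So $v=0$. ∎

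### C. The nontrivial fixed point

In the range of Theorem 1(b) we have $\lambda\ge x^3\ln^7x$. Put $\kappa=1/\ln x$ and
$$\psi(\theta)=\int(1-e^{-\theta s})\,d\Lambda,\qquad B(\theta)=4\big(\theta+\kappa^2\theta^{2/3}\big)^{1/2}.$$
We show that $\mathcal T$ preserves the condition
$$\psi(\theta)\le B(\theta)\qquad(0<\theta\le1). \tag{7}$$

Assume (7). We also have $\psi(\theta)\le x\theta$ for all $\theta$, and $\psi(\theta)\le5\theta$ for $\theta\ge1$ by concavity. Using the first of these bounds for $\theta<x^{-3/2}$ gives
$$M:=\int\big[(1+s)^{1/3}-1\big]d\Lambda=\frac1{3\Gamma(2/3)}\int_0^\infty\frac{\psi(\theta)e^{-\theta}}{\theta^{4/3}}\,d\theta\lesssim1+\kappa\ln x=2 . \tag{8}$$
Next, $T^{2/3}\le1+\sum_k\min(t_k,t_k^{2/3})$, and $\min(t,t^{2/3})(1+s)^{1/3}\le2t$. Independence therefore gives
$$\hat{\mathbb E}\big[T^{2/3}R^{-1/3}\big]\le\lambda^{-1/3}e^M(1+2x)\lesssim x\lambda^{-1/3}. \tag{9}$$

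Since $1/u=1+1/R$, Eq. (6) bounds the updated function by
$$\psi'(\theta)\le\hat{\mathbb E}(1-e^{-\theta T})+\hat{\mathbb E}\min(\theta T,1/R).$$
By Eq. (9), the second term is $O(x\lambda^{-1/3}\theta^{2/3})$, which is at most $\kappa^2\theta^{2/3}$. For the first term use $\int(1-e^{-\theta t})d\Lambda\le\psi+\theta$ and $B<5$. It is at most
$$\theta+1-(1-B/d)^d\le\theta+B-\frac{B^2}{2+B}+\frac{B^2}d\le\theta+B-\frac{B^2}8 .$$
As $B^2/8=2(\theta+\kappa^2\theta^{2/3})$, we obtain $\psi'\le B$.

To start the iteration, put mass $\bar q^i$ on $(1-\epsilon)e_i+\epsilon\bar q$. This law has $\psi(\theta)\le(d/\bar a)\min(\epsilon,\theta)$, so it satisfies (7) for small $\epsilon$. The function $a(1-e^{-\theta q^X/a})$ is concave and continuous in $q$. By Eq. (3), $Q_\infty$ therefore satisfies (7) as well. The law $\delta_{\bar q}$ has $\psi(1)\sim x$ and violates (7), so $Q_\infty\ne\delta_{\bar q}$. Equation (5) is derived in Appendix A. ∎

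## IV. The two transitions on Erdős–Rényi graphs

### A. Shattering and condensation

Let each edge be present independently with probability $p=c/N$. We let $N\to\infty$ at fixed $c$ and $\beta$. In this section $o(\cdot)$ and "with high probability" (w.h.p.) refer to this limit, $\mathbb E$ averages over the graph, and $\gamma>0$ may depend on $c$ and $\beta$. Put
$$n=N/c,\qquad\ell=\ln\ln c,\qquad\delta=\ell^3/\ln c .$$

The distance between two configurations is $|S\triangle S'|$. The system is *shattered* if w.h.p. there are disjoint sets of configurations, called clusters, with three properties. Each has Gibbs mass at most $e^{-\gamma N}$, together they have mass at least $1-e^{-\gamma N}$, and their mutual distances are at least $\gamma N$.

As in [14], condensation is detected by the overlap of two independent samples. Let
$$\Omega=\mu^{\otimes2}\big(|S\cap S'|\ge Nc^{-5/4}\big).$$
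This threshold is far below the size of $S$, which is of order $N\ln c/c$, and far above the overlap of two unrelated sets of that size. The system is *condensed* if $\mathbb E\Omega\not\to0$. We define $\beta_d$ and $\beta_c$ as the infima of the $\beta\ge0$ at which it is shattered and condensed, respectively.

**Theorem 2.** *(a) If $0\le\beta\le\ln c+1-\delta$, then $\mathbb E\Omega\le e^{-\gamma N}$ for large $N$, and w.h.p. $\ln Z\ge\ln\mathbb EZ-2Nc^{-7/5}$.*

*(b) If $3\ell+C\sqrt\ell\le\beta\le\ln c+1-\delta$, the system is shattered. The clusters have diameter less than $n$ and mutual distance more than $2n$. Their number is $e^{N\Sigma+O(n\ell)}$ and each has mass at most $e^{-N\Sigma+O(n\ell)}$, where*
$$\Sigma=\frac{(\ln c+1)^2-\beta^2}{2c}.$$

*(c) If $\beta\ge\ln c+1+\delta$, then $\liminf\mathbb E\Omega\ge c^{-6}$, and w.h.p. $\ln Z\le\ln\mathbb EZ-N\delta^2/(3c)$.*

The overlap and the free energy thus locate the same $\beta_c$, and $\beta_d<\beta_c$.

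### B. The first moment

Put $p'=p/(1-p)$ and
$$A_m=\binom Nm(1-p)^{\binom m2}(1+mp')^m .$$
A *random map* on a set of size $m$ takes independent values. Each value is $*$ with probability $1/(1+mp')$, and is any given vertex of the set with probability $p'/(1+mp')$.

The expected number of legal configurations of size $m$ whose map has a given property equals $A_m$ times the probability that a random map has this property and has no fixed point or 2-cycle. By Cayley's formula, a random map is acyclic with probability $1/(1+mp')$.

With $H$ the binary entropy, $\ln A_m=n\Phi(pm)+o(N)$, where
$$\Phi(\xi)=cH(\xi/c)-\xi^2/2+\xi\ln(1+\xi).$$
Direct calculation gives $\Phi''\le-1$ and $\Phi(\xi)\le\xi(\ln c+1-\xi/2)+1$, with equality up to $O(1)$ for $\xi\le4\ln c$. In particular, w.h.p. every legal configuration satisfies
$$p|S|\le x_*:=2\ln c+2+2/\ln c . \tag{10}$$

Let $x$ now denote the maximizer of $\Phi(\xi)+\beta\xi$, and $\Phi_\beta$ the maximum. Then $\ln\mathbb EZ=n\Phi_\beta+o(N)$. For $0\le\beta\le2\ln c$,
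$$x=\beta+\ln c+1+O(1/\ln^2c),\qquad\Phi(x)=c\Sigma+O(1). \tag{11}$$

Until Sec. IV F we assume $0\le\beta\le\ln c+1-\delta$. Then $\ln c\le x\le2\ln c+2$ and $\Phi(x)\ge\ell^3/3$. The *window* is the set of sizes $m$ with $|pm-x|\le c^{-1/6}$.

Let $\sigma_v$ be the number of vertices whose orbit under $f$ passes through $v$, including $v$ itself. Define
$$Y_v=\prod_{i:f(i)=v}e\min(\sigma_i,x^2),\qquad y=x^2e^{C_1\sqrt\ell},$$
with $C_1$ a large constant. Call $(S,f)$ *typical* if $|S|$ is in the window, $f$ has at most $2n$ components, and $\sum_v\ln(1+Y_v/y)\le n$.

**Lemma 1.** *For $m$ in the window and $N$ large, a random map is typical with probability at least $1-e^{-n/x^6}$.*

The proof is in Appendix B. A typical legal configuration has $w(S)\le e^{O(n\ell)}$, since $w(S)$ is at most a product of at most $2n$ component sizes that sum to $|S|$.

### C. Pairs of configurations

Let $\nu(S)$ be the number of tree components of $G[S]$. The next lemma controls the weight gained by cutting trees.

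**Lemma 2.** *If $(S,f)$ is legal and typical, and $\alpha\ge1$, then for every $j$*
$$\sum_{W\subset S,\ |W|=j}w(S\setminus W)\,e^{\alpha\nu(S\setminus W)}\le w(S)\,(y^je^{4n})^\alpha .$$

*Proof.* Delete $W$ and make the remaining children of its vertices roots. Each old component leaves at most one piece containing its old root or cycle, and this piece has no larger weight. There are at most $2n$ such pieces.

Every other piece has a new root $i$ and size $m_i\le\min(\sigma_i,x^2)e^{m_i/x^2}$. Since $\sum m_i/x^2\le n$, each summand is at most $w(S)e^{3\alpha n}\prod_{v\in W}Y_v^\alpha$. Finally,
$$\sum_W\prod_{v\in W}Y_v\le y^j\prod_{v\in S}(1+Y_v/y)\le y^je^n ,$$
and a sum of $\alpha$-th powers is at most the $\alpha$-th power of the sum. ∎

Fix a typical $(S,f)$ with $|S|=m$, and condition on its being legal. This fixes only $G[S]$. For $m'$ in the window, let $U(m',k)$ be the conditional expectation of $\sum w(S')$ over all sets with $|S'|=m'$ and $|S\cap S'|=k$. Put $k_-=m-k$ and $k_+=m'-k$.

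A legal map on $S'$ restricts to a legal map on $S\cap S'$. Each root of the restriction stays a root or points to one of the $k_+$ new vertices. Each new vertex is a root or points into $S'$. Therefore
$$U\le\binom{N-m}{k_+}(1+m'p')^{k_+}(1-p)^{\binom{m'}2-\binom k2}\sum_{|W|=k_-}w(S\setminus W)(1+k_+p')^{\nu(S\setminus W)}. \tag{12}$$
Apply Lemma 2 with $\alpha=\max\{1,\ln(1+k_+p')\}$. Using $\binom{m'}2-\binom k2\ge kk_+$, $ce^{-x}\lesssim1/\lambda$ and $(n/k_+)^{k_+}\le e^n$, we obtain
$$U\le w(S)\,(y^{k_-}e^{4n})^\alpha\,e^n\,\big(Cx\,e^{k_+/n}/\lambda\big)^{k_+}. \tag{13}$$

**Lemma 3.** *For every $k$, $U(m',k)\le A_{m'}\exp[50nx^4/c^2+o(N)]$. If $k\ge nc^{-1/4}$, then $U(m',k)\le A_{m'}\exp[-nc^{-1/4}+o(N)]$.*

*Proof.* Each summand in Eq. (12) is at most $(1+m'p')^k$, as one checks component by component. So $U\le A_{m'}P_k(1-p)^{-\binom k2}$, where
$$P_k=\binom mk\binom{N-m}{k_+}\Big/\binom N{m'}\le\min\Big\{1,\Big(\frac{emm'}{kN}\Big)^k\Big\}.$$
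Write $\zeta=k/n$. For $\zeta\le10x^2/c$, the bound $P_k\le1$ gives the first claim. In general,
$$\frac1n\ln\frac U{A_{m'}}\le\zeta\Big[\ln\frac{3x^2}{\zeta c}+\frac\zeta2\Big]+o(1).$$
The bracket is at most $-1$ for $10x^2/c\le\zeta\le1$. For $1\le\zeta\le x-6\ell$ it is at most $-\ell+O(1)$, because $x/2\le\ln c+1$.

For $\zeta>x-6\ell$ we have $k_\pm\le7\ell n$, and Eq. (13) gives $\ln U\le O(n\ell^2\ln\ell)$. Since $\ln A_{m'}\ge n\ell^3/4$, it follows that $U\le A_{m'}e^{-n}$. ∎

### D. The uncondensed regime

Apply the Paley–Zygmund inequality to the number of typical legal configurations of size $\lfloor xn\rfloor$. Lemmas 1 and 3 give
$$\mathbb P\big(\ln Z\ge n\Phi_\beta-o(N)\big)\ge\exp[-50Nx^4/c^3-o(N)]. \tag{14}$$

We improve this by concentration. A configuration in which $v$ is occupied is determined by $f(v)$ and the configuration it leaves on $G-v$. Hence
$$1\le Z(G)/Z(G-v)\le1+\lambda(1+\deg v).$$
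Expose the vertices one at a time, with filtration $\mathcal F_v$. The increments of the Doob martingale of $\ln Z$ are $X_v-\mathbb E[X_v\mid\mathcal F_{v-1}]$, where
$$X_v=\mathbb E[\ln Z(G)-\ln Z(G-v)\mid\mathcal F_v]\ge0 .$$
Jensen's inequality gives $\mathbb E[e^{X_v}\mid\mathcal F_{v-1}]\le c^3$, and then $\mathbb E[e^{X_v/(3\ln c)}\mid\mathcal F_{v-1}]\le e$. Bernstein's inequality for martingales yields, for $0<\epsilon\le1$,
$$\mathbb P\big(|\ln Z-\mathbb E\ln Z|\ge\epsilon N\big)\le2\exp\big[-\epsilon^2N/(C\ln^2c)\big].$$
For $\epsilon=c^{-7/5}/3$ this is smaller than the right side of Eq. (14). Therefore, with probability at least $1-e^{-\gamma N}$,
$$\ln Z\ge n(\Phi_\beta-c^{-2/5}). \tag{15}$$

Markov's inequality and Eq. (15) give a transfer principle. *A class of configurations with expected total weight at most $\exp[n(\Phi_\beta-c^{-1/3}/3)]$ has exponentially small Gibbs mass, except with exponentially small probability.* The same holds for classes of pairs, with $2\Phi_\beta$ in place of $\Phi_\beta$.

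The principle applies to sizes outside the window, because $\Phi''\le-1$. It applies to the other atypical configurations by Lemma 1. It applies to typical pairs with overlap at least $nc^{-1/4}=Nc^{-5/4}$ by Lemma 3. This proves Theorem 2(a). ∎

### E. Shattering

If $\beta\ge3\ell+C\sqrt\ell$ with $C$ large enough, then $\lambda\ge xye^{\sqrt\ell}$. Fix a typical $(S,f)$ as in Sec. IV C, and consider configurations with size in the window and within distance $2n$ of it. For these, $|k_+-k_-|\le2nc^{-1/6}$ and $\alpha=1$. Equation (13) becomes
$$\lambda^{m'}U\le\lambda^mw(S)\,(xy/\lambda)^{k_-}e^{O(n)}\le\lambda^mw(S)\,e^{-\sqrt\ell\,k_-+O(n)}.$$
At distance at least $n$ we have $k_-\ge n/3$. By Markov's inequality, the following hold with conditional probability at least $1-e^{-n}$:

1. The configurations in the window at distance in $[n,2n]$ have total weight less than $\lambda^mw(S)$.
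2. The configurations in the window at distance at most $2n$ have total weight at most $\lambda^mw(S)e^{O(n)}$.

Call a typical legal configuration *stable* if both hold. By the transfer principle, w.h.p. the stable configurations carry mass at least $1-e^{-\gamma N}$.

Two stable configurations cannot lie at distance in $[n,2n]$. Otherwise property 1 would give both $\lambda^{|S'|}w(S')<\lambda^{|S|}w(S)$ and the reverse inequality. Being at distance less than $n$ is therefore an equivalence relation on stable configurations. We take its classes as the clusters. They have the stated diameter and separation.

Property 2, the bound $w(S)\le e^{O(n\ell)}$ and Eq. (15) show that each cluster has mass at most $e^{-n\Phi(x)+O(n\ell)}$. This is exponentially small because $\Phi(x)\ge\ell^3/3$. It also gives the lower bound on the number of clusters. For the upper bound, w.h.p. the window contains at most $e^{n\Phi(x)+O(n)}$ legal configurations. Equation (11) completes the proof of Theorem 2(b). ∎

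### F. Condensation

Let $\beta\ge\ln c+1+\delta$. Since $x$ increases with $\beta$, Eq. (11) gives $x\ge x_*+0.9\delta$. Hence $\Phi(\xi)+\beta\xi\le\Phi_\beta-0.4\delta^2$ for $\xi\le x_*$. Equation (10) and Markov's inequality give the stated bound on $\ln Z$.

For the overlap, suppose that $\mathbb E\Omega<c^{-6}$ for arbitrarily large $N$. We derive two incompatible estimates for the density of roots.

Fix a vertex $v$, and let $\langle\cdot\rangle$ be the Gibbs average on $G-v$. This is $\mu$ conditioned on $v$ being empty. For a configuration of $G-v$, let $\rho$ be $p$ times its number of roots, and let $\mathcal X$ be its set of occupied non-roots. Let $\chi$ be the indicator that $v$ has no neighbor in $\mathcal X$. Then, exactly,
$$\mu(v\text{ is a root})=\lambda\langle\chi\rangle\,\mu(v\text{ is empty}). \tag{16}$$

By symmetry and Eq. (10), $\mathbb E\mu(v\in S)\le x_*/c+o(1)$. So, except with probability $O(c^{-1/2}\ln c)$, three things hold:

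- $\mu(v\text{ is empty})\ge1-c^{-1/2}$;
- the graph $G-v$ satisfies Eq. (10);
- two samples from $G-v$ have overlap at least $Nc^{-5/4}$ with probability at most $c^{-5}$.

Fix $G-v$ with the last two properties, and average over the edges at $v$. By Jensen's inequality the mean of $\langle\chi\rangle$ is
$$\bar\chi=\big\langle(1-p)^{|\mathcal X|}\big\rangle\ge(1-o(1))\,e^{-x_*+\langle\rho\rangle}\gtrsim c^{-2}.$$
Its second moment is
$$\big\langle(1-p)^{|\mathcal X\cup\mathcal X'|}\big\rangle\le\bar\chi^2e^{2c^{-1/4}}+c^{-5}=\bar\chi^2\big(1+O(c^{-1/4})\big).$$
By Chebyshev's inequality, $\langle\chi\rangle\ge(1-c^{-1/12})\bar\chi$ except with probability $O(c^{-1/12})$. Moreover $c\lambda e^{-x_*}\ge e^{-1+\delta-2/\ln c}$. Equation (16) thus gives an event $\mathcal E$ of probability $1-O(c^{-1/12})$ on which
$$c\,\mu(v\text{ is a root})\ge e^{\delta/2}e^{\langle\rho\rangle-1}.$$

Put $\rho_N=c\,\mathbb E\mu(v\text{ is a root})$ and $\hat\rho=\mathbb E[\langle\rho\rangle\mid\mathcal E]$. We use Jensen's inequality and $e^{\hat\rho-1}\ge\max(\hat\rho,1/e)$ to get
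$$\rho_N\ge\mathbb P(\mathcal E)\,e^{\delta/2}e^{\hat\rho-1}\ge\hat\rho+\delta/10 .$$
On the other hand, by symmetry $\rho_N$ is $p$ times the mean number of roots in $G$. Splitting according to whether $v$ is empty, and using Eq. (10),
$$\rho_N\le\mathbb E\langle\rho\rangle+x_*^2/c+o(1)\le\hat\rho+O(c^{-1/12}\ln c).$$
These bounds are incompatible for large $c$. This proves Theorem 2(c). ∎

## V. Conclusion

The FVS model on ER graphs of large mean degree has a shattered, uncondensed phase, which settles the question raised in [2]. In this phase any Markov chain with stationary law $\mu$ that changes at most $2N/c$ occupation variables per step mixes exponentially slowly. Indeed, it can pass between clusters only through a set of exponentially small mass.

The coefficient $3$ has a heuristic explanation, suggested by Step 2 of Sec. III B. There are about $x^2/\lambda$ empty vertices with three occupied neighbors per occupied vertex. Each can join the forest if a branch point is removed elsewhere. A cluster melts when the fraction of exchanged vertices reaches $1/x$, that is, at $\lambda\approx x^3$.

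For $K=128$ our formula $\ln K+1\approx5.85$ is close to the value $\beta_c\approx5.81$ reported in [2], although our error bounds do not cover such small degrees. We have not estimated the smallest $c$ with two transitions, so there is no conflict with the data for $c\le512$. Theorem 1 concerns the cavity equations rather than finite RR graphs. For ER graphs we have bounded $\beta_d$ only from above. Theorem 1 suggests that this bound is sharp to leading order, but we have not proved it.

## Appendix A: The complexity on regular graphs

Take $Q=Q_\infty$, which satisfies (7). Put $I=\int\ln(1+s)\,d\Lambda$, which is $O(1)$ by Eq. (8). Let $h(s)=(1+s)\ln(1+s)$. Differentiating twice shows that
$$h(s)-s=\int_0^\infty(e^{-\theta s}-1+\theta s)\,e^{-\theta}\theta^{-2}\,d\theta .$$
Consequently
$$\Delta(s,s'):=h(s+s')-h(s)-h(s')=\int_0^\infty(1-e^{-\theta s})(1-e^{-\theta s'})\,e^{-\theta}\theta^{-2}\,d\theta ,$$
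and $0\le h(\sum_kt_k)-\sum_kh(t_k)\le\sum_{k<l}\Delta(t_k,t_l)$. Splitting the integral at $\theta=x^{-3/2}$ as in Eq. (8),
$$\iint\Delta(s,s')\,d\Lambda\,d\Lambda=\int_0^\infty\psi(\theta)^2e^{-\theta}\theta^{-2}\,d\theta=O(\sqrt x).$$
The same bound holds with $t$ in place of $s$, since this raises $\psi$ by at most $\theta$.

*The edge term.* We have
$$\mathbb E[z_e\ln z_e]=\frac{\bar a^2}{d^2}\iint\Big[h(s+s'+uu')-(1+s+s'+uu')\ln\big((1+s)(1+s')\big)\Big]d\Lambda\,d\Lambda .$$
Dropping $uu'$ changes the integral by $O(1)$, because $\int u\,d\Lambda\le1$ and $\int u\ln(1+s)\,d\Lambda\le I$. The remaining integrand is $\Delta(s,s')-s\ln(1+s')-s'\ln(1+s)$, whose integral is $-2xI+O(\sqrt x)$. Also
$$\bar z_e=1-(\bar q^X)^2+(\bar q^*)^2=1-\big(x^2-2x+O(1)\big)/K^2 .$$
The first term of Eq. (4) is therefore
$$\frac xK\Big[\frac x2-1-I+O(x^{-1/2})\Big]. \tag{A1}$$

*The vertex term.* With $K$ inputs, write $z_v=1+F$, where $F=R(1+T)$. The mean of $F$ is $(x/K)(1+O(x/K))$. We have $0\le h(F)-F\ln F\lesssim F^{2/3}$. The argument for Eq. (9) gives $\mathbb EF^{2/3}=O(1/K)$. Next,
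$$\mathbb E[F\ln F]=\lambda\bar a^K\,\hat{\mathbb E}\Big[(1+T)\Big(\beta-\sum_k\ln(1+s_k)\Big)+h(T)\Big].$$
By independence and the bounds on $\Delta$, the last expectation equals
$$(1+x)(\beta-I)+\frac Kd\int\big[h(t)-t\ln(1+s)\big]d\Lambda+O(\sqrt x).$$
This integrand lies between $0$ and $\ln(1+s)+2u$, so its integral is $O(1)$. Finally, $\lambda\bar a^K(1+x)=(x/K)(1+O(x/K))$. The expectation subtracted in Eq. (4) is therefore
$$\frac xK\big[\beta-I-1+O(x^{-1/2})\big]. \tag{A2}$$

The unknown $I$ cancels between Eqs. (A1) and (A2), leaving $\Sigma=(x/K)[x/2-\beta+O(x^{-1/2})]$. With Eq. (2) this is Eq. (5).

## Appendix B: Proof of Lemma 1

A random map has on average at most $n$ roots and at most $\ln(1+mp')$ cycles. Changing one value changes the number of components by at most one.

As $N\to\infty$, the descendants of a fixed vertex converge to a Poisson branching process with mean offspring below one. The variables $\ln(1+Y_v/y)$ are uniformly integrable, being bounded by a linear function of the number of children. The total progeny $\sigma$ is dominated by that of the critical process, so $\mathbb P(\sigma\ge j)=O(j^{-1/2})$.

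Take $\vartheta=1/2-1/\sqrt\ell$. Then $\mathbb E\sigma^\vartheta=O(\sqrt\ell)$, and in the limit
$$\mathbb EY_v^\vartheta\le\exp(e\,\mathbb E\sigma^\vartheta)=e^{O(\sqrt\ell)}.$$
Now $\ln(1+Y/y)\le(Y/y)^\vartheta/\vartheta$, and $y^\vartheta\ge xe^{(C_1/3-3)\sqrt\ell}$. So for large $C_1$ the mean of $\sum_v\ln(1+Y_v/y)$ is at most $n/2$.

Resetting $f(i)$ to $*$ removes one factor from one $Y_v$. It changes $\min(\sigma_v,x^2)$ only for the first $\lceil x^2\rceil$ vertices on the orbit of the old parent, because the $j$-th vertex on that orbit has $\sigma_v\ge j$ both before and after. Changing one value of $f$ therefore changes the sum by $O(x^2\ell)$.

McDiarmid's inequality, applied to this sum and to the number of components, bounds the failure probability by $2\exp[-n/(Cx^5\ell^2)]\le e^{-n/x^6}$. ∎
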